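\documentclass[reqno,10pt]{amsart}

\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\ed}{{\epsilon,\delta}}

\begin{document}

\title[A direct proof of a two-parameter Navier-Stokes limit]{A direct proof of the incompressible Navier-Stokes limit for a hyperbolic relaxation system with artificial compressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q30, 76D05}
\keywords{Incompressible Navier-Stokes equations, hyperbolic relaxation, artificial compressibility, initial layer, pressure convergence}

\begin{abstract}
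Huang, Rohde, Yong and Zhang approximated the two-dimensional incompressible Navier-Stokes equations by a hyperbolic system with an artificial compressibility $\epsilon$ and a relaxation time $\delta$. They proved an $H^1$ error bound of order $\epsilon+\delta$ for the velocity and for $\sqrt\epsilon$ times the pressure. We give a short proof of this bound. Once two explicit corrections are added to the Navier-Stokes solution, it follows from the basic energy inequality of the system, with no auxiliary evolution problem and no equation for the pressure or the vorticity. The proof removes the restriction $\delta=O(\sqrt\epsilon)$ and several assumptions on the data, and it also yields their two theorems on the velocity.
\end{abstract}

\maketitle

\section{Introduction}

Let $(p^{NS},u^{NS})$ be the solution of the incompressible Navier-Stokes equations
\begin{equation}\label{eq:ns}
\left\{\
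\begin{aligned}
 &\dive u^{NS}=0,\\
 &\partial_t u^{NS}+\dive U^{NS}+\nabla p^{NS}=0,\\
 &U^{NS}=u^{NS}\otimes u^{NS}-\nabla u^{NS}
\end{aligned}
\right.
\end{equation}
on $[0,\infty)\times\mathbb T^2$, $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with a smooth divergence-free initial velocity $u_0^{NS}$. The pressure is normalized to have mean zero. This solution is global and smooth \cite{Lad}. We write $p_0^{NS}$ and $U_0^{NS}$ for its pressure and stress at $t=0$.

Two of the equations in \eqref{eq:ns} contain no time derivative, and each can be relaxed to an evolution equation. For the first, this is the artificial compressibility method of Chorin \cite{Cho} and Temam \cite{Tem}. For the third, it is the approximation of Brenier, Natalini and Puel \cite{BNP}, studied further in \cite{PR,Hac}. Huang, Rohde, Yong and Zhang \cite{HRYZ} relaxed both and obtained the hyperbolic system
\begin{equation}\label{eq:relax}
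\left\{\
\begin{aligned}
 &\epsilon\partial_t p^\ed+\dive u^\ed=0,\\
 &\partial_t u^\ed+\dive U^\ed+\nabla p^\ed=0,\\
 &\delta\partial_t U^\ed+\nabla u^\ed+U^\ed=u^\ed\otimes u^\ed,\\
 &(p^\ed,u^\ed,U^\ed)(0,\cdot)=(p_0^\ed,u_0^\ed,U_0^\ed)
\end{aligned}
\right.
\end{equation}
with parameters $\epsilon,\delta>0$. Their main theorem \cite[Theorem 2.4]{HRYZ} states that, for $\delta=O(\sqrt\epsilon)$ and prepared data,
\begin{equation}\label{eq:goal}
 \sup_{0\le t\le T}\Big(\|u^\ed-u^{NS}\|_{H^1}+\sqrt\epsilon\,\|p^\ed-p^{NS}\|_{H^1}\Big)\le C_T(\epsilon+\delta).
\end{equation}
The energy method, applied to the difference of \eqref{eq:relax} and \eqref{eq:ns}, gives only $\sqrt{\epsilon+\delta}$ on the right, which is too weak for the pressure to converge. The proof in \cite{HRYZ} therefore passes through an intermediate linear system. The pressure of that system is estimated from an equation of third order in time, its vorticity is estimated separately, and its distance from \eqref{eq:relax} requires a further nonlinear estimate.

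Huang, Rohde and Zhang \cite{HRZ} carried the intermediate system over to three dimensions, and also treated the velocity for larger perturbations by modulated energies. Wang and Lin \cite{WL1,WL2} subtract the full linearized response and estimate the remainder, for $\epsilon\lesssim\delta$ on $\mathbb T^2$ and for $\epsilon\asymp\delta$ on $\mathbb T^3$. For an initial stress discrepancy of order one, which \cite{HRYZ} allows, their bounds on the uncorrected velocity error are of order $\sqrt\delta$.

We show that the plain energy method does give \eqref{eq:goal}, if the comparison function is chosen suitably. The loss of a square root has two causes. The Navier-Stokes solution leaves the residual $\epsilon\partial_tp^{NS}$ in the first equation of \eqref{eq:relax}, which costs $\sqrt\epsilon$. The initial stress discrepancy enters the energy norm with the weight $\sqrt\delta$. We remove both by comparing the solution with
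\begin{equation}\label{eq:ansatz}
 \big(p^{NS},\ u^{NS}+\epsilon w,\ U^{NS}+e^{-t/\delta}Z\big),\qquad
 \dive w=-\partial_tp^{NS},\quad Z=U_0^\ed-U_0^{NS}.
\end{equation}
This triple satisfies the first equation exactly and has the correct initial stress. The layer leaves the force $e^{-t/\delta}\dive Z$ in the second equation. That force is not small, but its time integral is, and the energy inequality needs nothing more.

Both corrections have precedents. The lift $\epsilon w$ is used by Wang and Lin \cite[(45)]{WL2}, who combine it with the basic energy for exactly matched data in \cite[Proposition 5.1]{WL2}. An exponential layer is subtracted from the curl of the stress in \cite[Section 4.2]{HRYZ}, and the weighted energy and the control of the $L^\infty$-norm by interpolation also come from \cite{HRYZ}. Comparison with an approximate solution containing initial layers is a standard method for relaxation problems \cite{Yong}. The idea of perturbing the limit solution so as to move its residual into favorable equations appears in \cite{GR}. What we add is that, with the layer subtracted from the whole stress, one linear inequality gives \eqref{eq:goal} for every ratio of $\epsilon$ to $\delta$.

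Section \ref{sec:main} states the results and the classical facts that we use. Section \ref{sec:energy} contains the error estimate, and Section \ref{sec:proofs} deduces the theorems from it. Section \ref{sec:concl} concludes, and the appendix recalls the existence theory.

Throughout, we put
\[
 \eta=\epsilon+\delta
\]
and assume $\eta\le1$. Constants $c,C,C_T$ are positive and independent of $(\epsilon,\delta)$, and $C_T$ may depend on $T$. All norms are taken over $\mathbb T^2$, with $\|\phi\|_{H^m}=\|(1-\Delta)^{m/2}\phi\|_{L^2}$ and inner product $(\cdot,\cdot)_{H^m}$. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dive U)_i=\sum_j\partial_jU_{ij}$.

\section{Main results}\label{sec:main}

Let $(p^\ed,u^\ed,U^\ed)$ be the solution of \eqref{eq:relax} with smooth (or just $H^2$) initial data, and let $[0,T_\ed)$ be its maximal interval of existence. The first theorem concerns the velocity. Its cases $s=0$ and $s=1$ contain Theorems 2.1 and 2.2 of \cite{HRYZ}, respectively.

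\begin{theorem}\label{thm:u}
Let $s=0$ and $1\le a<2$, or let $s=1$ and $a\ge1$. Assume that
\[
 \|u_0^\ed-u_0^{NS}\|_{H^s}^2+\eta^a\|\Delta u_0^\ed\|_{L^2}^2\le C\eta,\qquad
 \|(p_0^\ed,U_0^\ed)\|_{H^s}^2+\eta^a\|\Delta(p_0^\ed,U_0^\ed)\|_{L^2}^2\le C.
\]
Then $T_\ed\ge c|\log\eta|$ for small $\eta$. For each $T>0$ and all sufficiently small $\eta$,
\[
 \sup_{0\le t\le T}\|u^\ed-u^{NS}\|_{H^s}^2\le C_T\,\eta,\qquad
 \sup_{0\le t\le T}\|u^\ed\|_{L^\infty}\le C.
\]
\end{theorem}

The main theorem gives the first-order rate.

\begin{theorem}\label{thm:p}
Assume that
\begin{equation}\label{eq:H1data}
 \|u_0^\ed-u_0^{NS}\|_{H^1}+\sqrt\epsilon\,\|p_0^\ed-p_0^{NS}\|_{H^1}+\delta\|\nabla\dive U_0^\ed\|_{L^2}\le C\eta
\end{equation}
and that, for some $a\ge0$,
\begin{equation}\label{eq:H2data}
 \|(\sqrt\epsilon\,p_0^\ed,u_0^\ed,\sqrt\delta\,U_0^\ed)\|_{H^2}\le C\eta^{-a}.
\end{equation}
Then $T_\ed\ge c|\log\eta|$ for small $\eta$. For each $T>0$ and all sufficiently small $\eta$,
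\[
 \sup_{0\le t\le T}\Big(\|u^\ed-u^{NS}\|_{H^1}+\sqrt\epsilon\,\|p^\ed-p^{NS}\|_{H^1}\Big)\le C_T(\epsilon+\delta).
\]
\end{theorem}

\begin{remark}
Theorem 2.4 of \cite{HRYZ} assumes \eqref{eq:H1data} together with
\begin{gather*}
 \|U_0^\ed\|_{H^1}\le C,\qquad \|\Delta(p_0^\ed,u_0^\ed,U_0^\ed)\|_{L^2}\le C\eta^{-a},\\
 \delta\le C\sqrt\epsilon,\qquad \|\nabla\dive u_0^\ed\|_{L^2}+\delta\|\Delta p_0^\ed\|_{L^2}\le C\eta.
\end{gather*}
The first line and \eqref{eq:H1data} imply \eqref{eq:H2data}, because $\|\phi\|_{H^2}\le\|\phi\|_{L^2}+\|\Delta\phi\|_{L^2}$. Thus Theorem \ref{thm:p} contains that theorem, and the second line is not needed.
\end{remark}

Dividing by $\sqrt\epsilon$ gives the convergence of the pressure.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:p}, for each $T>0$ and all sufficiently small $\eta$,
\[
 \sup_{0\le t\le T}\|p^\ed-p^{NS}\|_{H^1}\le C_T\Big(\sqrt\epsilon+\frac{\delta}{\sqrt\epsilon}\Big).
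\]
The right-hand side tends to zero if $\epsilon\to0$ and $\delta=o(\sqrt\epsilon)$.
\end{corollary}

As in \cite{HRYZ}, friction may be added.

\begin{proposition}\label{prop:fric}
These results remain true when $-u^{NS}$ and $-u^\ed$ are placed on the right-hand sides of the second equations of \eqref{eq:ns} and \eqref{eq:relax}, respectively.
\end{proposition}

We use only classical auxiliary results. The first consists of two inequalities.

\begin{lemma}\label{lem:ineq}
For every integer $m\ge0$ and every vector field $\phi\in H^m\cap L^\infty$,
\begin{equation}\label{eq:moser}
 \|\phi\otimes\phi\|_{H^m}\le C_m\|\phi\|_{L^\infty}\|\phi\|_{H^m}.
\end{equation}
If $s\in\{0,1\}$ and $\theta\in(0,1)$ satisfy
\begin{equation}\label{eq:theta}
 r:=(1-\theta)s+2\theta>1,
\end{equation}
then, for $\phi\in H^2$,
\begin{equation}\label{eq:sob}
 \|\phi\|_{L^\infty}\le C_r\|\phi\|_{H^r}\le C_r\|\phi\|_{H^s}^{1-\theta}\|\phi\|_{H^2}^{\theta}.
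\end{equation}
\end{lemma}

Here \eqref{eq:moser} is Moser's product inequality \cite[Chapter 13, Proposition 3.7]{Tay}, and \eqref{eq:sob} is the Sobolev embedding followed by H\"older's inequality for the Fourier coefficients. The second lemma concerns existence and regularity. Its standard proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{lem:exist}
{\rm(i)} Every derivative of $(p^{NS},u^{NS})$, including that of order zero, is bounded on $[0,\infty)\times\mathbb T^2$.

{\rm(ii)} For data in $H^2$, system \eqref{eq:relax} has a unique maximal solution in $C([0,T_\ed);H^2)$, which is smooth if the data are smooth. If $T_\ed<\infty$, its $H^2$-norm is unbounded on $[0,T_\ed)$.
\end{lemma}

\section{The error estimate}\label{sec:energy}

From now on we drop the superscripts $\epsilon,\delta$. We begin with the energy inequality for the linear system
\begin{equation}\label{eq:lin}
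\left\{\
\begin{aligned}
 &\epsilon\partial_tq+\dive v=0,\\
 &\partial_tv+\dive V+\nabla q=f,\\
 &\delta\partial_tV+\nabla v+V=g.
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $q,v,V,f,g\in C([0,\tau];H^m)$ satisfy \eqref{eq:lin}, and suppose that $\|g\|_{H^m}\le L(\|v\|_{H^m}+\rho)$ on $[0,\tau]$ for constants $L,\rho>0$. Then $Y=\big(\rho^2+\|(\sqrt\epsilon\,q,v,\sqrt\delta\,V)\|_{H^m}^2\big)^{1/2}$ satisfies
\[
 Y(\tau)\le e^{L^2\tau/2}\Big(Y(0)+\int_0^\tau\|f\|_{H^m}\,dt\Big).
\]
\end{lemma}

\begin{proof}
Take the $H^m$ inner products of the three equations with $q$, $v$ and $V$, and add. The terms with spatial derivatives cancel, so that
\[
 YY'=(v,f)_{H^m}+(V,g-V)_{H^m}
 \le Y\|f\|_{H^m}+\tfrac14\|g\|_{H^m}^2
 \le Y\|f\|_{H^m}+\tfrac12L^2Y^2.
\]
(At the stated regularity, derive the identity for each Fourier mode, integrate in time and sum.) Divide by $Y$ and apply Gronwall's inequality.
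\end{proof}

We apply this lemma twice: to the error in $H^s$, and to the solution itself in $H^2$. The second bound may be large, since it is used only for interpolation and continuation.

\begin{proposition}\label{prop:main}
Let $s,\theta$ be as in Lemma \ref{lem:ineq}. For a matrix field $Z\in H^2$, put
\begin{align*}
 D&=\eta+\|u_0-u_0^{NS}\|_{H^s}+\sqrt\epsilon\,\|p_0-p_0^{NS}\|_{H^s}
   +\sqrt\delta\,\|U_0-U_0^{NS}-Z\|_{H^s}+\delta\|\dive Z\|_{H^s},\\
 M&=1+\|(\sqrt\epsilon\,p_0,u_0,\sqrt\delta\,U_0)\|_{H^2}.
\end{align*}
There is a constant $K$, depending only on $\theta$ and the Navier-Stokes solution, with the following property. If $T>0$ and
\begin{equation}\label{eq:small}
 Ke^{KT}D^{1-\theta}M^\theta<1,
\end{equation}
then $T_\ed>T$, and for $0\le t\le T$,
\[
 \|u-u^{NS}\|_{L^\infty}<1,\qquad
 \|u-u^{NS}\|_{H^s}+\sqrt\epsilon\,\|p-p^{NS}\|_{H^s}\le Ke^{Kt}D.
\]
\end{proposition}

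\begin{proof}
In this proof, $C$ depends only on $\theta$ and the Navier-Stokes solution. Since $p^{NS}$ has mean zero, we can define
\[
 w=\nabla(-\Delta)^{-1}\partial_tp^{NS},\qquad\text{so that}\quad\dive w=-\partial_tp^{NS}.
\]
By Lemma \ref{lem:exist}(i), $w$ and its derivatives are bounded. Write $h=u-u^{NS}$ and
\[
 q=p-p^{NS},\qquad v=h-\epsilon w,\qquad V=U-U^{NS}-e^{-t/\delta}Z.
\]
Subtract \eqref{eq:ns} from \eqref{eq:relax} and use $(\delta\partial_t+1)e^{-t/\delta}=0$. We find that $(q,v,V)$ solves \eqref{eq:lin} with
\begin{align*}
 f&=-\epsilon\partial_tw-e^{-t/\delta}\dive Z,\\
 g&=h\otimes h+h\otimes u^{NS}+u^{NS}\otimes h-\delta\partial_tU^{NS}-\epsilon\nabla w.
\end{align*}

Let $\tau\in[0,T_\ed)$ be such that
\begin{equation}\label{eq:boot}
 \|h(t)\|_{L^\infty}\le1\qquad\text{for }0\le t<\tau.
\end{equation}
For $\tau=0$ this is no condition, and \eqref{eq:low} and \eqref{eq:high} below follow from the definitions of $D$ and $M$. For $\tau>0$, \eqref{eq:moser} and \eqref{eq:boot} give
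\[
 \|g\|_{H^s}\le C(\|h\|_{H^s}+\eta)\le C(\|v\|_{H^s}+\eta)
\]
on $[0,\tau]$, while
\[
 \int_0^\tau\|f\|_{H^s}\,dt\le C\epsilon\tau+\delta\|\dive Z\|_{H^s}\le C(1+\tau)D.
\]
Apply Lemma \ref{lem:energy} with $m=s$ and $\rho=\eta$. Since $Y(0)\le CD$ and $h=v+\epsilon w$, we obtain
\begin{equation}\label{eq:low}
 \|h(\tau)\|_{H^s}+\sqrt\epsilon\,\|q(\tau)\|_{H^s}\le Ce^{C\tau}D.
\end{equation}
Next, $(p,u,U)$ itself solves \eqref{eq:lin} with the right-hand sides $0$ and $u\otimes u$ in place of $f$ and $g$. By \eqref{eq:moser} and \eqref{eq:boot}, $\|u\otimes u\|_{H^2}\le C\|u\|_{H^2}$. Lemma \ref{lem:energy} with $m=2$ and $\rho=1$ gives
\begin{equation}\label{eq:high}
 \|(\sqrt\epsilon\,p,u,\sqrt\delta\,U)(\tau)\|_{H^2}\le e^{C\tau}M.
\end{equation}
In particular $\|h(\tau)\|_{H^2}\le Ce^{C\tau}M$. Interpolating with \eqref{eq:low} by means of \eqref{eq:sob}, we get
\begin{equation}\label{eq:close}
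 \|h(\tau)\|_{L^\infty}\le Ke^{K\tau}D^{1-\theta}M^\theta,
\end{equation}
where we choose $K$ at least as large as the constant in \eqref{eq:low}.

Now assume \eqref{eq:small}. If the continuous function $\|h(t)\|_{L^\infty}$ were at least $1$ somewhere in $[0,T]\cap[0,T_\ed)$, the first such time $\tau$ would satisfy \eqref{eq:boot} and contradict \eqref{eq:close}. Hence $\|h\|_{L^\infty}<1$ on this interval, and \eqref{eq:low} and \eqref{eq:high} hold throughout it. By \eqref{eq:high} and Lemma \ref{lem:exist}(ii), $T_\ed>T$.
\end{proof}

\section{The proofs of Theorems \ref{thm:u} and \ref{thm:p}}\label{sec:proofs}

It remains to choose $Z$ and $\theta$ so that
\begin{equation}\label{eq:kappa}
 D^{1-\theta}M^\theta\le C\eta^\kappa\qquad\text{for some }\kappa>0.
\end{equation}
Indeed, \eqref{eq:small} then holds with $T=\frac{\kappa}{2K}|\log\eta|$ as soon as $CK\eta^{\kappa/2}<1$. This gives the lower bound on $T_\ed$, and the estimates of Proposition \ref{prop:main} hold on any fixed time interval once $\eta$ is small.

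\begin{proof}[Proof of Theorem \ref{thm:u}]
Take $Z=0$. The assumptions give $D\le C\eta^{1/2}$ and $M\le C\eta^{(1-a)/2}$. The restrictions on $a$ allow us to choose $\theta$ with $(1-s)/2<\theta<1/a$. Then \eqref{eq:theta} holds, and so does \eqref{eq:kappa} with $\kappa=(1-a\theta)/2$. Proposition \ref{prop:main} gives both estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Take $s=1$ and $Z=U_0-U_0^{NS}$. Since $\dive U_0$ has mean zero, the Poincar\'e inequality gives
\[
 \delta\|\dive Z\|_{H^1}\le C\delta\|\nabla\dive U_0\|_{L^2}+C\delta.
\]
Hence $D\le C\eta$ by \eqref{eq:H1data}, and $M\le C\eta^{-a}$ by \eqref{eq:H2data}. With $\theta=1/(2+2a)$, both \eqref{eq:theta} and \eqref{eq:kappa} hold, the latter with $\kappa=1/2$. Proposition \ref{prop:main} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fric}]
Add $v$ to the left-hand side of the second equation of \eqref{eq:lin}. This contributes $-\|v\|_{H^m}^2$ to $YY'$, so Lemma \ref{lem:energy} still holds. In the proof of Proposition \ref{prop:main}, $f$ acquires the term $-\epsilon w$, which is bounded in the same way as $\epsilon\partial_tw$. The rest is unchanged.
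\end{proof}

\begin{remark}
On $\mathbb T^3$, fix an interval $[0,T]$ on which the Navier-Stokes solution is smooth. Proposition \ref{prop:main} holds on that interval with the same proof, provided that \eqref{eq:theta} is replaced by $r>3/2$. For $a<1$ we can take $s=1$ and $1/2<\theta<1/(1+a)$. Then \eqref{eq:H1data} and \eqref{eq:H2data} again imply \eqref{eq:goal} for small $\eta$. This contains the three-dimensional pressure theorem \cite[Theorem 2.5]{HRZ}.
\end{remark}

\section{Conclusions}\label{sec:concl}

The convergence theorems of \cite{HRYZ} all follow from Lemma \ref{lem:energy} and a continuity argument. For the first-order estimate \eqref{eq:goal}, the Navier-Stokes solution only has to be replaced by the explicit triple \eqref{eq:ansatz}. The estimate needs no relation between the two parameters. To deduce from it that the pressure converges, one still needs $\delta=o(\sqrt\epsilon)$. Convergence of the pressure outside that range is not addressed here.

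\appendix
\section{Proof of Lemma \ref{lem:exist}}\label{app}

Both arguments also apply in the presence of friction.

\begin{proof}[Proof of {\rm(i)}]
The vorticity obeys the maximum principle and the mean velocity is bounded, so $u^{NS}$ is bounded. The $H^m$ energy estimate for \eqref{eq:ns} and \eqref{eq:moser} give
\[
 \frac{d}{dt}\|u^{NS}\|_{H^m}^2+\|\nabla u^{NS}\|_{H^m}^2\le\|u^{NS}\otimes u^{NS}\|_{H^m}^2\le C\|u^{NS}\|_{H^m}^2.
\]
Since $(C+1)\|\phi\|_{H^m}^2\le\|\nabla\phi\|_{H^m}^2+C'\|\phi\|_{L^2}^2$ for some $C'$, the function $y=\|u^{NS}\|_{H^m}^2$ satisfies $y'+y\le C''$ and is bounded. The pressure and the time derivatives are then bounded by means of $-\Delta p^{NS}=\dive\dive(u^{NS}\otimes u^{NS})$ and \eqref{eq:ns}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
For fixed $\epsilon,\delta$, the unknown $W=(\sqrt\epsilon\,p,u,\sqrt\delta\,U)$ satisfies
\[
 \partial_tW+A_1\partial_1W+A_2\partial_2W=Q(W)
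\]
with constant symmetric matrices $A_j$ and a polynomial $Q$. The linear part generates a unitary group on each $H^m$. For $m\ge2$ this space is an algebra, so $Q$ is Lipschitz on its bounded sets. Picard iteration gives a unique solution for a time depending only on the $H^m$-norm of the data. The solution therefore continues as long as this norm stays bounded \cite[Chapter 6, Theorem 1.4]{Paz}. The case $m=2$ gives existence, uniqueness and the blow-up criterion.

On a compact subinterval of $[0,T_\ed)$, the velocity is bounded. If the data are smooth, \eqref{eq:moser} and Lemma \ref{lem:energy} with $f=0$ and $g=u\otimes u$ bound every $H^m$-norm there. Hence the solution is smooth on all of $[0,T_\ed)$.
\end{proof}

\end{document}
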